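\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\P}{\mathrm P}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

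\title{\bf Guided smoothing of diffusion processes\\ without Novikov's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A guided process is a diffusion with an extra drift that steers it towards the data. For observations in continuous time, Eklund, Lang and Schauer proved that its law is equivalent to the smoothing distribution, with an explicit weight, if the dispersion is bounded and the running maximum of the signal has Gaussian tails. We show that the weighting formula needs no moment, growth or uniqueness assumption, provided that exploding guided paths get weight zero. Equivalence is governed by an integral test. For bounded dispersion and nondecreasing $g$, the condition $\EE\exp g(\sup_t\|X_t\|)<\infty$ guarantees equivalence if and only if $\int^\infty g(r)r^{-3}\,\dd r=\infty$. We prove the corresponding sharp test for every growth rate of the dispersion. Whenever the test fails, we construct a smooth, elliptic, non-explosive diffusion in the plane which every non-degenerate linear guide drives to explosion with positive probability. For non-degenerate guides we also obtain equivalence for all coefficients of linear growth.
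\end{abstract}

\section{Introduction}
In many applications a diffusion process cannot be seen directly, and its trajectory has to be reconstructed from a noisy record. We consider a $d$-dimensional signal $X=(X_t,t\in[0,T])$ solving the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\,\dd t+\sigma(t,X_t)\,\dd W_t,\qquad X_0=x_0,
\end{equation}
where $W$ is a $d'$-dimensional Brownian motion, and we put $a=\sigma\sigma'$. The record is the $D$-dimensional process
\begin{equation}\label{obs}
\dd Y_t=h(t,X_t)\,\dd t+\dd\beta_t,\qquad Y_0=0,
\end{equation}
with an independent Brownian motion $\beta$, possibly together with a noisy observation $\zeta$ of $X_T$. The law of $X$ given the data $O=(Y,\zeta)$ is the smoothing distribution.

To sample from it, \citet{ELS} simulate the guided process
\begin{equation}\label{guided}
\dd X_t=b(t,X_t)\,\dd t+\sigma(t,X_t)\bigl(u^\circ(t,X_t)\,\dd t+\dd W^\circ_t\bigr),\qquad u^\circ(t,x)=\sigma'(t,x)(F_t-M_tx).\tag{$\circ$}
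\end{equation}
The vector $F_t$ and the matrix $M_t$ come from the backward filter of a linear approximation of the model. Their theorem~3.1 states that the guided law is equivalent to the smoothing distribution, and it gives the density. It assumes that $h$ is linear, $M$ is invertible, $\sigma$ is bounded, \eqref{SDE} is unique in law, and
\begin{equation}\label{gauss}
\EE\exp\Bigl(\epsilon\sup_{t\le T}\|X_t\|^2\Bigr)<\infty\quad\text{for some }\epsilon>0.
\end{equation}
Geometric Brownian motion already violates two of these assumptions. One would like the theorem to hold for every non-explosive signal. We prove that the formula does, that equivalence does not, and we find the optimal replacement for \eqref{gauss}.

\subsection*{Method and results}
We allow the guided process to explode, and write $S$ for the event that it survives up to time~$T$. Theorem~\ref{thm:weight} shows that
\[
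\EE[f(X)\mid O]=\frac{\EE^\circ[f(X)\Psi;S]}{\EE^\circ[\Psi;S]}
\]
with an explicit weight $\Psi$, for every weak solution of \eqref{SDE} and \eqref{obs} on $[0,T]$. Here $h$ may be nonlinear and $M$ may be singular. The two laws are equivalent exactly when $\PP^\circ(S)=1$.

Our main result, theorem~\ref{thm:main}, decides which tail conditions on the signal force $\PP^\circ(S)=1$. Let $\bar\sigma$ and $g$ be nondecreasing, with $\bar\sigma\ge1$ smooth, and put $k(r)=r\bar\sigma(r)$. The conditions
\[
\|\sigma(t,x)\|\le\bar\sigma(\|x\|),\qquad \EE\exp g\Bigl(\sup_{t\le T}\|X_t\|\Bigr)<\infty
\]
imply equivalence for all models if and only if
\[
\int_1^\infty\frac{g(r)}{k(r)^3}\,\dd k(r)=\infty .
\]
For bounded $\sigma$ one may thus replace $r^2$ in \eqref{gauss} by $r^2/\log r$ or by $r^2/(\log r\log\log r)$, but not by $r^2/(\log r)^{1+\delta}$ with $\delta>0$. Sufficiency follows from a criterion for general stochastic exponentials, theorem~\ref{thm:exp}. For necessity we construct a diffusion that is confined to a spiral, in such a way that a pull towards the origin moves it outwards.

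The test is optimal among tail conditions, but an individual model may have heavier tails and still give equivalence. If $M_T$ is positive definite, this is so for all coefficients of linear growth, and in dimension one for all conservative equations with locally Lipschitz coefficients (proposition~\ref{prop:growth}). For singular $M$, equivalence can fail even with affine coefficients (proposition~\ref{prop:affine}). We do not treat correlated noises or exact observations, and we make no claim about the variance of the weights.

\subsection*{Notation}
A prime denotes transposition, and a dot the derivative of a function of one variable. We write $\|\cdot\|$ for the Euclidean and the spectral norm, and $\|X\|_\infty=\sup_{t\le T}\|X_t\|$. The law of $X$ is $\P_X$. Expectations carry the decoration of their measure, and $\EE[\xi;A]=\EE[\xi\ind_A]$. We set
\[
\cE(u)_t=\exp\Bigl(\int_0^tu_s'\,\dd W_s-\frac12\int_0^t\|u_s\|^2\,\dd s\Bigr).
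\]
The constant $C$ may change from line to line, and $\inf\emptyset=\infty$.

\subsection*{Related work}
Guided processes were developed for bridges by \citet{DH} and \citet{SMZ}, and for discrete observations by \citet{MSM}. The guide, the function $\psi$ in the weight and the sampler used below are those of \citet{ELS}, which is the closest earlier work. Later work on discrete observations includes \citet{PAM}, who treat additive noise in Hilbert spaces, and \citet{HSAS}, who make the martingale property of the Girsanov exponential part of the definition of an admissible control.

Section~\ref{sec:smoothing} rests on classical arguments of \citet{KS68} and \citet{Jacod}. It is also classical that a stochastic exponential is a martingale precisely when the equation with the changed drift does not explode, see \citet{McKean}, \citet{Follmer} and, without uniqueness assumptions, \citet{Ruf}. Theorem~\ref{thm:weight} applies this principle to the smoothing problem.

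The remaining difficulty is to decide whether explosion occurs. Tests in terms of the coefficients are given by \citet{MU} in dimension one and by \citet{BX} in higher dimensions. \citet{KL} treat linear growth by an entropy method, which we borrow for proposition~\ref{prop:growth}. Explosion caused by a shared noise, as in proposition~\ref{prop:affine}, is familiar from stochastic volatility \citep{Sin}. Our test assumes nothing about the drift. The comparable results known to us require Gaussian integrability of the integrand, see \citet[section~6.2]{LS} and \citet{Wang}. Summing lower bounds for passage times over dyadic scales, as we do in theorem~\ref{thm:exp}, is an idea known from tests for stochastic completeness \citep{Grigoryan}.

\subsection*{Outline}
Section~\ref{sec:smoothing} describes the conditional process. Section~\ref{sec:guided} constructs the guided process and proves the weighting formula. Section~\ref{sec:test} contains the integral test, and section~\ref{sec:appl} treats multiplicative noise. Theorems are proved where they are stated. Lemmas and propositions are proved in appendix~\ref{app}.

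\section{Smoothing without moment conditions}\label{sec:smoothing}
Our only standing assumption specifies the model.

\begin{assumption}\label{ass}
The functions $b,\sigma,h$ are Borel, and $(X,W)$ is a weak solution of \eqref{SDE} on $[0,T]$ with
\[
\int_0^T\bigl(\|b\|+\|\sigma\|^2+\|h\|^2\bigr)(t,X_t)\,\dd t<\infty\quad\text{a.s.}
\]
The Brownian motion $\beta$ is independent of $(X,W)$. Given $(X,W,\beta)$, the random vector $\zeta$ has a jointly measurable density $L(X_T;\cdot)>0$ with respect to a probability measure $\mu$.
\end{assumption}

A $\sigma$-finite reference measure can always be replaced by an equivalent probability measure. If there is no terminal observation, take $\zeta$ constant and $L\equiv1$.

\subsection{Decoupling signal and data}
Define the likelihood
\[
\Lambda=\Phi\,L(X_T;\zeta),\qquad \Phi=\exp\Bigl(\int_0^Th(t,X_t)'\,\dd Y_t-\frac12\int_0^T\|h(t,X_t)\|^2\,\dd t\Bigr).
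\]
We fix a positive Borel version $\Lambda=\Lambda(X,O)$.

\begin{proposition}\label{prop:dec}
The measure $\dd\tilde\PP=\Lambda^{-1}\dd\PP$ is a probability measure equivalent to $\PP$. Under $\tilde\PP$ the pair $(X,W)$ keeps its law and is independent of $O$, and $Y$ is a Brownian motion. For almost every value $o$ of the data, $V_0=\int\Lambda(x,o)\,\P_X(\dd x)$ lies in $(0,\infty)$ and
\begin{equation}\label{bayes}
\P_{X\mid O=o}(\dd x)=V_0^{-1}\Lambda(x,o)\,\P_X(\dd x).
\end{equation}
\end{proposition}

\subsection{The equation of the conditional process}
Let $\cF$ be the filtration generated by $(X,W)$, and let $\cH$ be the usual augmentation of $(\cF_t\vee\sigma(O))$. Let $p_t=\tilde\EE[\Lambda\mid\cH_t]$, taken c\`adl\`ag. The representation in theorem~2.4 of \citet{ELS} persists in our setting.

\begin{theorem}\label{thm:cond}
There is an $\cH$-predictable process $U$ with $\int_0^T\|U_t\|^2\,\dd t<\infty$ a.s.\ and $[W,p]_t=\int_0^tp_{s-}U_s\,\dd s$. The process $W^\star=W-\int_0^\cdot U_s\,\dd s$ is an $\cH$-Brownian motion under $\PP$, and
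\begin{equation}
\dd X_t=b(t,X_t)\,\dd t+\sigma(t,X_t)(U_t\,\dd t+\dd W^\star_t).\tag{$\star$}
\end{equation}
\end{theorem}
\begin{proof}
By independence, $W$ is an $\cH$-Brownian motion under $\tilde\PP$. The Kunita--Watanabe decomposition writes the continuous martingale part of $p$ as $\int\Delta'\,\dd W$ plus a local martingale orthogonal to $W$, where $\int_0^T\|\Delta_t\|^2\,\dd t<\infty$ a.s. Hence $[W,p]=\int\Delta\,\dd t$. As $p$ is the density process of an equivalent measure, $\inf_tp_t>0$ a.s. Put $U=\Delta/p_-$. By Girsanov's theorem \citep[theorem~III.3.11]{JS}, $W^\star$ is a continuous local martingale under $\PP$. Its bracket is $tI$, so it is a Brownian motion. Substitution in \eqref{SDE} gives the equation.
\end{proof}

\section{Guided processes up to explosion}\label{sec:guided}

\subsection{The linear guide}
Choose bounded measurable functions $B,m,\tilde a,H$ of time, with $\tilde a_t$ symmetric and positive semidefinite. We think of $\tilde b(t,x)=B_tx+m_t$, $\tilde a_t$ and $H_tx$ as approximations of $b$, $a$ and $h$. Choose also a symmetric positive semidefinite matrix $M_T$ and a vector $F_T$ that is a Borel function of $\zeta$. We call these choices a \emph{guide}. The backward filter in information form is
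\begin{equation}\label{filter}
\begin{aligned}
\dd M_t&=(-B_t'M_t-M_tB_t+M_t\tilde a_tM_t-H_t'H_t)\,\dd t,\\
\dd F_t&=(-B_t'F_t+M_tm_t+M_t\tilde a_tF_t)\,\dd t-H_t'\,\dd Y_t,\\
\dd c_t&=\bigl(-m_t'F_t+\tfrac12\Tr(\tilde a_tM_t)-\tfrac12F_t'\tilde a_tF_t\bigr)\,\dd t,\qquad c_T=0.
\end{aligned}
\end{equation}
The Riccati equation has a unique solution on $[0,T]$, which is symmetric and positive semidefinite \citep{Wonham}. The equation for $F$ is linear, and is solved path by path from the continuous process $\int_0^\cdot H'\,\dd Y$. Put
\[
\tilde v(t,x)=\exp\bigl(c_t+F_t'x-\tfrac12x'M_tx\bigr),\qquad \tilde r(t,x)=F_t-M_tx,\qquad u^\circ=\sigma'\tilde r.
\]
If $M$ is invertible, then $P=M^{-1}$ and $\nu=M^{-1}F$ are the parameters of \citet{ELS}.

We now fix the data, so that $F$ is a deterministic continuous function. With this $F$, and with $(X,W)$ under its unconditional law, let $Z=\cE(u^\circ(\cdot,X))$. Define
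\[
\tau_n=\inf\Bigl\{t\le T:\ \sup_{s\le t}\|X_s-x_0\|+\int_0^t(\|b\|+\|\sigma\|^2)(s,X_s)\,\dd s\ge n\Bigr\}.
\]
The integral $\int_0^{\tau_n\wedge T}\|u^\circ\|^2\,\dd t$ is bounded, so $\dd\PP_n=Z_{\tau_n\wedge T}\,\dd\PP$ is a probability measure. Moreover $\PP_{n+1}$ and $\PP_n$ agree up to time $\tau_n\wedge T$. Kolmogorov's extension theorem, applied to the sequence of stopped paths, gives a measure $\PP^\circ$ under which $(X,W)$ stopped at $\tau_n$ has the same law as under $\PP_n$, for every $n$. By Girsanov's theorem, $X$ solves \eqref{guided} under $\PP^\circ$ on each interval $[0,\tau_n\wedge T]$. The driving process $W^\circ=W-\int u^\circ\,\dd t$ extends to a Brownian motion on $[0,T]$ after enlarging the space.

We call $X$ under $\PP^\circ$ the \emph{guided process}. Its lifetime is $\tau=\lim_n\tau_n$, and its survival event is $S=\bigcup_n\{\tau_n=\infty\}$. Suppose that $b$ and $\sigma$ are \emph{regular}, by which we mean continuous, and locally Lipschitz in $x$ uniformly in $t$. Then the guided process is the unique maximal strong solution of \eqref{guided}, and $S$ is the event that it stays bounded on $[0,T]$.

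For Borel $f\ge0$ we have $\EE^\circ[f(X);\tau_n=\infty]=\EE[f(X)Z_T;\tau_n=\infty]$. By assumption~\ref{ass}, $\PP$-a.s.\ $\tau_n=\infty$ for large $n$. Monotone convergence gives
\begin{equation}\label{survive}
\EE^\circ[f(X);S]=\EE[f(X)Z_T],\qquad\text{in particular}\quad\PP^\circ(S)=\EE Z_T>0.
\end{equation}

\subsection{The importance weight}
Let $\tilde\Phi$ be defined as $\Phi$, with $H_tx$ in place of $h(t,x)$. Set
\begin{align*}
\psi&=(b-\tilde b)'\tilde r-\tfrac12\Tr\bigl((a-\tilde a)M\bigr)+\tfrac12\tilde r'(a-\tilde a)\tilde r,\\
\Psi&=\tilde v(0,x_0)\,\frac{L(X_T;\zeta)}{\tilde v(T,X_T)}\,\frac{\Phi}{\tilde\Phi}\,\exp\Bigl(\int_0^T\psi(t,X_t)\,\dd t\Bigr).
\end{align*}
We again fix a positive Borel version $\Psi=\Psi(X,O)$. If $h(t,x)=H_tx$, then $\Phi/\tilde\Phi=1$, and $\Psi/V_0$ is the density found by \citet{ELS}.

\begin{lemma}\label{lem:ito}
For almost every $o$, we have $\Lambda(X,o)=\Psi(X,o)Z_T$ a.s.\ under $\P_{X,W}$.
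\end{lemma}

\begin{theorem}\label{thm:weight}
Under assumption~\ref{ass}, for every guide and almost every $o$,
\begin{equation}\label{formula}
\EE[f(X)\mid O=o]=V_0^{-1}\,\EE^\circ[f(X)\Psi(X,o);S],\qquad V_0=\EE^\circ[\Psi(X,o);S],
\end{equation}
for all bounded Borel functions $f$ on $C([0,T],\R^d)$. The smoothing distribution is equivalent to the law of the guided process given $S$. It is equivalent to the law of the guided process itself if and only if $\PP^\circ(S)=1$, and then the density is $\Psi/V_0$.
\end{theorem}
\begin{proof}
For $f\ge0$, equation \eqref{survive} and lemma~\ref{lem:ito} give
\[
\EE^\circ[f(X)\Psi(X,o);S]=\EE[f(X)\Psi(X,o)Z_T]=\int f(x)\Lambda(x,o)\,\P_X(\dd x).
\]
Together with \eqref{bayes} this is \eqref{formula}. The other claims hold because $\Psi>0$ and the smoothing distribution gives no mass to exploding paths.
\end{proof}

\subsection{Consequences for Monte Carlo}
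Let the coefficients be regular. Then $\Psi\ind_S$ is a Borel function $\omega(W^\circ)$ of the driving noise. By \eqref{formula}, averages of independent copies of $\omega(W^\circ)$ are unbiased for $V_0$, and self-normalised importance sampling is strongly consistent.

The solution map of \eqref{guided} sends $\pi=V_0^{-1}\omega\,\P_W$ to the smoothing distribution. Consider the proposal $z^*=\varrho z+\sqrt{1-\varrho^2}\,\bar W$, where $0\le\varrho<1$ and $\bar W$ is an independent Brownian motion. It is reversible for $\P_W$. Accepting it with probability $\min(1,\omega(z^*)/\omega(z))$ therefore gives a $\pi$-reversible chain on $\{\omega>0\}$. So the sampler of \citet{ELS} keeps the correct stationary law without equivalence, provided that exploding proposals are rejected.

\section{A sharp test for equivalence}\label{sec:test}
By \eqref{survive}, it remains to decide when $\EE Z_T=1$. The results of this section hold for every continuous function $F$, so they involve no further exceptional set of data.

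\subsection{A criterion for stochastic exponentials}

\begin{theorem}\label{thm:exp}
Let $W$ be a Brownian motion in some filtration, and let $u$ be progressive with $\int_0^T\|u_t\|^2\,\dd t<\infty$ a.s. Put
\[
\theta(\lambda)=\PP\Bigl(\int_0^T\|u_t\|^2\ind_{\{\|u_t\|>\lambda\}}\,\dd t>1\Bigr).
\]
If $\int_1^\infty\lambda^{-3}\log(1/\theta(\lambda))\,\dd\lambda=\infty$, then $\EE\,\cE(u)_T=1$.
\end{theorem}
\begin{proof}
The function $\theta$ is nonincreasing and right-continuous, and it tends to zero. So for $j\ge0$ there is a least $\lambda_j\ge1$ with $\theta(\lambda_j)\le\exp(-2^{j+1})$. For $\lambda\ge1$,
\[
\log(1/\theta(\lambda))\le2+\sum_{j\ge0}2^{j+1}\ind_{\{\lambda\ge\lambda_j\}}.
\]
Integrating against $\lambda^{-3}\,\dd\lambda$ shows that
\begin{equation}\label{diverge}
\sum_j2^j\lambda_j^{-2}=\infty.
\end{equation}

Let $T_j=\inf\{t\le T:\int_0^t\|u_s\|^2\,\dd s\ge2^j\}$. By Novikov's theorem, $\dd\QQ_n=\cE(u)_{T_n\wedge T}\,\dd\PP$ is a probability measure. Since $1\ge\EE\,\cE(u)_T\ge\QQ_n(T_n=\infty)$, it suffices to show that $\QQ_n(T_n\le T)\to0$.

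For $j\le n$ consider the event
\[
A_j=\Bigl\{T_j\le T,\ \int_0^{T_j}\|u_t\|^2\ind_{\{\|u_t\|>\lambda_j\}}\,\dd t>1\Bigr\},
\]
which is determined at time $T_j\wedge T$. Under $\QQ_n$, the variable $\xi_j=\int_0^{T_j\wedge T}u_t'(\dd W_t-u_t\,\dd t)$ is centred and has variance at most $2^j$. On $\{T_j\le T\}$ we have $\log\cE(u)_{T_j}=\xi_j+2^{j-1}$. Chebyshev's inequality gives
\begin{align*}
\QQ_n(A_j)&\le\QQ_n(\xi_j>2^{j-1})+\EE\bigl[\cE(u)_{T_j\wedge T};A_j\cap\{\xi_j\le2^{j-1}\}\bigr]\\
&\le2^{2-j}+\exp(2^j)\,\theta(\lambda_j)\le2^{3-j}.
\end{align*}

If $2\le j\le n$, $T_n\le T$ and $A_j$ does not occur, then
\[
2^{j-1}=\int_{T_{j-1}}^{T_j}\|u_t\|^2\,\dd t\le1+\lambda_j^2(T_j-T_{j-1}),
\]
so $T_j-T_{j-1}\ge2^{j-2}\lambda_j^{-2}$. Fix $j_0\ge2$. By \eqref{diverge}, for large $n$ the sum of these bounds over $j_0\le j\le n$ exceeds $T$. For such $n$ we have $\{T_n\le T\}\subset\bigcup_{j=j_0}^nA_j$, and hence $\QQ_n(T_n\le T)\le2^{4-j_0}$. As $j_0$ is arbitrary, the claim follows.
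\end{proof}

By Markov's inequality, the theorem applies if $\int_0^T\EE\exp\bigl(\epsilon\|u_t\|^2/\log(\e+\|u_t\|)\bigr)\,\dd t<\infty$. It thus contains the classical condition $\sup_t\EE\exp(\epsilon\|u_t\|^2)<\infty$.

\subsection{The optimal tail condition}
Let $\bar\sigma\colon[0,\infty)\to[1,\infty)$ be nondecreasing and such that $x\mapsto\bar\sigma(\|x\|)$ is smooth. Let $g\colon[0,\infty)\to[0,\infty)$ be nondecreasing. Put
\[
k(r)=r\bar\sigma(r),\qquad \mathcal I=\int_1^\infty\frac{g(r)\dot k(r)}{k(r)^3}\,\dd r.
\]
We consider one condition on the running maximum and one on the marginals:
\begin{gather}
\EE\exp g(\|X\|_\infty)<\infty,\label{sup}\\
\int_0^T\EE\bigl[k(\|X_t\|)^2\exp g(\|X_t\|)\bigr]\,\dd t<\infty.\label{marg}
\end{gather}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\mathcal I=\infty$. Suppose that assumption~\ref{ass} holds, that $\|\sigma(t,x)\|\le\bar\sigma(\|x\|)$, and that \eqref{sup} or \eqref{marg} holds. Then $\PP^\circ(S)=1$ for every guide. Hence, for almost all data, the smoothing distribution and the guided law are equivalent, with density $\Psi/V_0$.
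\item[(b)] Let $\mathcal I<\infty$, $d=d'=2$ and $\sigma(x)=\bar\sigma(\|x\|)I$. There is a smooth drift $b\colon\R^2\to\R^2$ with the following properties, for all $x_0$ and $T$. The solution of \eqref{SDE} does not explode, and it satisfies both \eqref{sup} and \eqref{marg}. Yet $\PP^\circ(S)<1$, whatever the data, for every guide such that $M_t$ is positive definite for at least one $t$.
\end{enumerate}
\end{theorem}

Constant $\bar\sigma$ and $g(r)=\epsilon r^2$ in (a) give theorem~3.1 of \citet{ELS}. Part (b) shows that \eqref{gauss} cannot be removed from that theorem, even when $\sigma=I$.

\begin{proof}[Proof of (a)]
There is $C_0\ge1$, depending on $F$ and $M$, with $\|u^\circ(t,x)\|\le C_0k(\|x\|\vee1)$. So for $r\ge1$, the inequality $\|u^\circ(t,x)\|>C_0k(r)$ implies $\|x\|>r$. For $u_t=u^\circ(t,X_t)$ we obtain
\[
\theta(C_0k(r))\le\min\Bigl\{\PP(\|X\|_\infty>r),\ C_0^2\int_0^T\EE\bigl[k(\|X_t\|)^2;\|X_t\|>r\bigr]\,\dd t\Bigr\}\le C\e^{-g(r)}.
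\]
The substitution $\lambda=C_0k(r)$ shows that theorem~\ref{thm:exp} applies. Now use \eqref{survive} and theorem~\ref{thm:weight}.
\end{proof}

\begin{proof}[Proof of (b)]
We construct a function $f$ that tends to infinity, but whose gradient points almost towards the origin along a spiral. One part of the drift makes $\e^{f(X)}$ a local martingale, which controls the tails of $X$. The other part is tangent to the level sets of $f$ and holds $X$ near the spiral. There the guide increases $f(X)$.

\emph{Step 1: radial functions.} Let $\bar g=g+2\log(1+k)$. Since $\mathcal I<\infty$, we have $\int_1^\infty\bar g(k^{-1}(\lambda))\lambda^{-3}\,\dd\lambda<\infty$, where $k^{-1}$ is the inverse function. Take a smooth probability density $\eta$ supported in $[0,1]$, and for $\rho\ge1$ put
\[
G(\rho)=\log k(\rho)+2\int_0^1\bar g\bigl(k^{-1}(\e^vk(\rho))\bigr)\eta(v)\,\dd v.
\]
The integral is a convolution in the variable $\log k(\rho)$. So $G$ is smooth, $G\ge2\bar g$, and $\dot G\ge\dot k/k\ge1/\rho$. By Tonelli's theorem,
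\[
\int_1^\infty\frac{\dot G}{k^2}\,\dd\rho=2\int_1^\infty(G-G(1))\frac{\dot k}{k^3}\,\dd\rho<\infty.
\]
Define
\[
R(\rho)=\frac1\rho+\int_\rho^\infty\frac{\dot G}{k^2}\,\dd r,\qquad\epsilon=R^{1/4},\qquad\kappa=\epsilon k.
\]
Then $\epsilon(\rho)\to0$ and $\epsilon(\rho)\ge\rho^{-1/4}$. From $\dot G\ge\dot k/k$ we get $R\ge1/(2k^2)$, and therefore $0\le-\dot R/R\le1/\rho+2\dot G\le3\dot G$. As $\dot\kappa/\kappa=\dot k/k+\dot R/(4R)$, it follows that
\begin{equation}\label{kappa}
|\dot\kappa/\kappa|\le\dot G,\qquad\int_1^\infty\frac{\dot G}{\kappa^2}\,\dd\rho\le\int_1^\infty\frac{-\dot R}{\sqrt R}\,\dd\rho<\infty.
\end{equation}
For $y\ge G(1)$ let
\[
w(y)=\int_y^\infty\kappa(G^{-1}(z))^{-2}\,\dd z.
\]
By \eqref{kappa}, $w$ is finite, positive and decreasing to zero, and $\log|\dot w|$ is $2$-Lipschitz. Thus
\begin{equation}\label{w}
|\ddot w|\le2|\dot w|,\qquad|\dot w(y)|\ge\e^{-2}\kappa(\rho)^{-2}\quad\text{if }|y-G(\rho)|\le1.
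\end{equation}

\emph{Step 2: the drift.} Use polar coordinates $(\rho,\vartheta)$, with unit vectors $e_\rho$ and $e_\vartheta=Je_\rho$, where $J$ is the rotation by $\pi/2$. Let $\chi$ be smooth and $2\pi$-periodic, with $|\chi|\le2$ and $\chi(\phi)=\phi$ on $[-1,1]$. For $\rho>1$ put
\[
\phi=\vartheta-G(\rho)-\int_1^\rho r\epsilon(r)\,\dd r\pmod{2\pi},\qquad f=G(\rho)+\chi(\phi).
\]
We represent $\phi$ in $(-\pi,\pi]$. Its local derivatives $\nabla\phi$ and $\Delta\phi$, and the function $f$, are well defined and smooth on $\{\rho>1\}$. We have
\[
\nabla\phi=-(\dot G+\epsilon\rho)e_\rho+\rho^{-1}e_\vartheta,\qquad\nabla f=\dot Ge_\rho+\dot\chi(\phi)\nabla\phi.
\]
Consequently
\begin{equation}\label{cross}
(J\nabla f)'\nabla\phi=\dot G/\rho>0,
\end{equation}
and $\nabla f$ does not vanish. Let
\[
b_1=-\frac{\bar\sigma^2}2\Bigl(1+\frac{\Delta f}{\|\nabla f\|^2}\Bigr)\nabla f.
\]
Choose a smooth function $N(\rho)>0$ such that, for $\rho\ge2$ and all angles,
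\begin{equation}\label{N}
N\ge4\bigl(\|b_1\|+\bar\sigma^2\rho^2\bigr)\|\nabla\phi\|+2\bar\sigma^2|\Delta\phi|+6\bar\sigma^2\|\nabla\phi\|^2,
\end{equation}
and let
\[
b_2=-N^2\,\frac{\rho}{\dot G}\,\chi(\phi)\,J\nabla f.
\]
Take any smooth $b$ on $\R^2$ that equals $b_1+b_2$ for $\rho\ge2$. It depends only on $g$ and $\bar\sigma$. With $\fL=b'\nabla+\frac12\bar\sigma^2\Delta$, we have for $\rho\ge2$
\begin{equation}\label{gen}
\fL f=-\tfrac12\bar\sigma^2\|\nabla f\|^2,\qquad b_2'\nabla\phi=-N^2\chi(\phi).
\end{equation}

\emph{Step 3: tails of the signal.} Let $q_0\ge0$ be smooth on $\R^2$ and equal to $\e^f$ for $\rho\ge2$. By \eqref{gen}, $\fL q_0=0$ for $\rho\ge2$, so $\fL q_0\le C$ everywhere. Also $q_0\ge\e^{G(\rho)-2}$ for $\rho\ge2$. Stopping $q_0(X)$ when $\|X\|$ reaches $r$ gives
\[
\PP(\|X\|_\infty\ge r)\le(q_0(x_0)+CT)\,\e^{2-G(r)},\qquad r\ge2\vee\|x_0\|.
\]
As $G\to\infty$, the signal does not explode. As $G\ge2\bar g$, we get $\PP(\bar g(\|X\|_\infty)>y)\le C\e^{-2y}$ for $y\ge0$. Hence $\EE\exp\bar g(\|X\|_\infty)<\infty$, which implies \eqref{sup} and \eqref{marg}.

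\emph{Step 4: a Lyapunov function on the spiral.} Fix a guide as in the statement, and any continuous $F$. By continuity there are $\alpha>0$ and $0<t_0<t_1\le T$ with $M_t\ge\alpha I$ on $[t_0,t_1]$. The guided process has generator $\fL^\circ=\fL+\bar\sigma^2\tilde r'\nabla$. Consider the spiral channel
\[
\cD=\{\rho>\rho_1,\ |\phi|<1\}.
\]
The following estimates hold on $[t_0,t_1]\times\cD$ once $\rho_1\ge2$ is large enough.

In $\cD$ we have $f=G+\phi$ and $\nabla f=-\epsilon\rho\,e_\rho+\rho^{-1}e_\vartheta$. Since $\epsilon\rho^2\ge\rho^{7/4}$ and $\tilde r=F_t-\rho M_te_\rho$,
\[
\bar\sigma^2\|\nabla f\|^2\le2\kappa^2,\qquad\tilde r'\nabla f\ge\alpha\epsilon\rho^2-C(\epsilon\rho+1)\ge\tfrac12\alpha\epsilon\rho^2.
\]
With \eqref{gen} this gives $\fL^\circ f\ge\kappa^2(\alpha/(2\epsilon)-1)$. By \eqref{w}, and because $\epsilon\to0$,
\[
\fL^\circ w(f)=\dot w(f)\fL^\circ f+\tfrac12\ddot w(f)\bar\sigma^2\|\nabla f\|^2\le-|\dot w(f)|\kappa^2\Bigl(\frac\alpha{2\epsilon}-3\Bigr)\le-2.
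\]
Next, $\|\tilde r\|\le\rho^2$. So \eqref{N} and \eqref{gen} give
\[
\fL^\circ\phi^4=4\phi^3\fL^\circ\phi+6\phi^2\bar\sigma^2\|\nabla\phi\|^2\le-4N^2\phi^4+N\phi^2\le\tfrac1{16}.
\]
The positive function $q=w(f)+\phi^4$ therefore satisfies
\begin{equation}\label{lyap}
\fL^\circ q\le-1\quad\text{on }[t_0,t_1]\times\cD.
\end{equation}

\emph{Step 5: explosion.} Let $\delta=\min\{1,\,w(G(\rho_1)+1),\,t_1-t_0\}$, so that $q\ge\delta$ on $\partial\cD$. The open set $\cD_0=\{x\in\cD:q(x)<\delta/2\}$ is nonempty, because $q\to0$ along $\{\phi=0\}$. Put
\[
E_n=\{t_0<\tau_n,\ X_{t_0}\in\cD_0\},\qquad E=\bigcup_nE_n.
\]
The signal has smooth elliptic coefficients, so $X_{t_0}$ has full support under $\PP$ \citep{SV}. By \eqref{survive}, $\PP^\circ(E)\ge\EE[Z_T;X_{t_0}\in\cD_0]>0$.

Let $\gamma_n$ be the minimum of $t_1$, $\tau_n$ and the first exit time from $\cD$ after $t_0$. It\^o's formula and \eqref{lyap} give
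\[
\EE^\circ\bigl[q(X_{\gamma_n})+\gamma_n-t_0;E_n\bigr]\le\tfrac\delta2\,\PP^\circ(E_n).
\]
On $E_n\cap\{\tau_n=\infty\}$, either $X_{\gamma_n}\in\partial\cD$ or $\gamma_n=t_1$, so the integrand is at least $\delta$. Letting $n\to\infty$ yields $\PP^\circ(E\cap S)\le\frac12\PP^\circ(E)$. Hence $\PP^\circ(S^c)\ge\frac12\PP^\circ(E)>0$.
\end{proof}

\begin{remark}
For constant $\bar\sigma$ the drift in (b) can be taken of polynomial growth. Indeed, $\mathcal I<\infty$ then forces $g(r)=O(r^2)$. So $G,\dot G,\ddot G,\epsilon$ and $\dot\epsilon$ are polynomially bounded, and by \eqref{cross} so is $1/\|\nabla f\|$. We may therefore choose a polynomial $N$. Counterexamples in dimension $d>2$ are obtained by adding coordinates that stay at zero.
\end{remark}

\section{Application: Multiplicative noise}\label{sec:appl}
Signals with multiplicative noise typically have tails too heavy for theorem~\ref{thm:main}(a). For them one can use the direction of the guiding term as well as its size.

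\begin{proposition}\label{prop:growth}
Let assumption~\ref{ass} hold and let $M_T$ be positive definite. Then $\PP^\circ(S)=1$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\|\sigma(t,x)\|\le C(1+\|x\|)$ and $x'M_tb(t,x)\le C(1+\|x\|^2)$. This includes all $b$ and $\sigma$ of linear growth.
\item[(ii)] $d=d'=1$, the coefficients are regular, and the solution of \eqref{SDE} started at any $(t,x)$ does not explode on $[t,T]$.
\end{enumerate}
\end{proposition}

Part (i) covers geometric Brownian motion, the Cox--Ingersoll--Ross process and the Heston model for the log-price. Part (ii) shows that the dimension in theorem~\ref{thm:main}(b) is the smallest possible. The condition on $M_T$ cannot be dropped from (i), as the following model shows.

\begin{proposition}\label{prop:affine}
Consider the affine system with scalar noise
\[
\dd X^{(1)}_t=X^{(2)}_t\,\dd t+\dd W_t,\qquad\dd X^{(2)}_t=-X^{(2)}_t\,\dd W_t,\qquad X_0=(0,1)',
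\]
observed through $h(t,x)=x^{(1)}$ and $\zeta\sim\mathrm N(X^{(1)}_T,1)$. Take the guide $B=0$, $m=0$, $H=(1,0)$, $\tilde a=M_T=\operatorname{diag}(1,0)$ and $F_T=(\zeta,0)'$. Then $\PP^\circ(S)<1$ for every $T>0$, whatever the data.
\end{proposition}

Formula \eqref{formula} remains valid in this example. By proposition~\ref{prop:growth}, adding any positive multiple of the identity to $M_T$ restores equivalence.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of proposition~\ref{prop:dec}]
Let $f_1,f_2\ge0$ be Borel. Since $L>0$,
\[
\EE[f_2(\zeta)/L(X_T;\zeta)\mid X,W,\beta]=\int f_2\,\dd\mu.
\]
Given $(X,W)$, the process $\beta$ is a Brownian motion and $t\mapsto h(t,X_t)$ is a fixed square integrable function. Moreover $\Phi^{-1}=\exp(-\int h'\,\dd\beta-\frac12\int\|h\|^2\,\dd t)$. The Cameron--Martin theorem gives $\EE[\Phi^{-1}f_1(Y)\mid X,W]=\EE f_1(\beta)$. Therefore
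\[
\EE[\Lambda^{-1}f_1(Y)f_2(\zeta)\mid X,W]=\EE f_1(\beta)\int f_2\,\dd\mu,
\]
which proves the claims about $\tilde\PP$. The law of $(X,O)$ under $\PP$ thus has the positive density $\Lambda$ with respect to $\P_X\otimes\P_\beta\otimes\mu$, and \eqref{bayes} follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:ito}]
We first work under $\tilde\PP$, with random data. Since $F$ depends on the future of $Y$, the product rule for $F'X$ needs an argument. Along partitions of $[0,T]$ with mesh tending to zero, write
\[
F_T'X_T-F_0'X_0=\sum_iF_{t_i}'\Delta_iX+\sum_iX_{t_i}'\Delta_iF+\sum_i(\Delta_iF)'\Delta_iX.
\]
The process $X$ is an $\cH$-semimartingale, and $F$ is continuous and $\cH_0$-measurable. So the first sum converges in probability to $\int F'\,\dd X$. Next, $F-F_0=A-\int H'\,\dd Y$, where $A$ has absolutely continuous paths. The terms involving $A$ converge path by path. The other terms involve only $X$ and $Y$, which are semimartingales with zero covariation in the filtration of $(X,W,Y)$. Hence the second sum converges in probability to $\int X'\,\dd A-\int(HX)'\,\dd Y$, and the third to zero.

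This product rule, It\^o's formula for $X'MX$ and \eqref{filter} give, in integrated form on $[0,T]$,
\begin{align*}
\dd\log\tilde v(t,X_t)={}&-\bigl(\tilde b'\tilde r-\tfrac12\Tr(\tilde aM)+\tfrac12\tilde r'\tilde a\tilde r\bigr)\dd t-(HX)'\,\dd Y+\tfrac12\|HX\|^2\,\dd t\\
&+\tilde r'\,\dd X-\tfrac12\Tr(aM)\,\dd t\\
={}&\psi\,\dd t+\bigl((u^\circ)'\,\dd W-\tfrac12\|u^\circ\|^2\,\dd t\bigr)-\bigl((HX)'\,\dd Y-\tfrac12\|HX\|^2\,\dd t\bigr).
\end{align*}
Thus
\[
\frac{\tilde v(T,X_T)}{\tilde v(0,x_0)}=\exp\Bigl(\int_0^T\psi\,\dd t\Bigr)\frac{\cE(u^\circ)_T}{\tilde\Phi},
\]
which says that $\Lambda=\Psi\,\cE(u^\circ)_T$ a.s.

It remains to fix the data. The only stochastic integral in $\cE(u^\circ)_T$ that involves them is the integral of $F'$ against $\int\sigma\,\dd W$. Along a subsequence of the partitions, it is the a.s.\ limit of its Riemann sums. The law of $((X,W),O)$ under $\tilde\PP$ is a product. By Fubini's theorem, for almost every $o$ both this convergence and the identity hold $\P_{X,W}$-a.s. For fixed $o$ the same sums converge in probability to the integral with the deterministic function $F$. So $\cE(u^\circ)_T$ becomes $Z_T$.
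\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:growth}]
If $\dot\xi=(B-\frac12\tilde aM)\xi$, then \eqref{filter} shows that $\xi'M\xi$ has derivative $-\|H\xi\|^2$. So $\xi_t'M_t\xi_t\ge\xi_T'M_T\xi_T>0$ for every nonzero solution. Hence $M_t$ is positive definite, uniformly on $[0,T]$.

(i) Let $q(t,x)=1+x'M_tx$. Under $\PP_n$ and before $\tau_n$, the drift of $q(t,X_t)$ is
\[
x'\dot Mx+2x'Mb+\Tr(aM)+2x'M\sigma u^\circ,
\]
evaluated at $x=X_t$. Since $Mx=F-\tilde r$, the last term equals
\[
2(\sigma'F)'u^\circ-2\|u^\circ\|^2\le\|\sigma'F\|^2-\|u^\circ\|^2.
\]
The drift is therefore at most $Cq-\|u^\circ\|^2$, with $C$ independent of $n$. It\^o's formula for $\e^{-Ct}q(t,X_t)$ gives
\[
\EE[Z_{\tau_n\wedge T}\log Z_{\tau_n\wedge T}]=\frac12\EE_n\int_0^{\tau_n\wedge T}\|u^\circ\|^2\,\dd t\le\frac12\e^{CT}q(0,x_0).
\]
So $(Z_{\tau_n\wedge T})_n$ is uniformly integrable, and $\EE Z_T=1$.

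(ii) Take $\ell>|x_0|\vee\sup_t|F_t/M_t|$. The guiding drift $a(F-Mx)$ is nonpositive for $x\ge\ell$ and nonnegative for $x\le-\ell$. Call an excursion a time interval that starts when $|X|$ reaches $\ell+1$ and lasts until the next return to $\ell$, or until $\tau\wedge T$. Outside the excursions, $|X|\le\ell+1$.

Let $f$ be smooth and compactly supported, with $f(x)=x$ for $|x|\le\ell+1$. Under $\PP^\circ$ the process $f(X)$ has bounded drift and dispersion, so it is a.s.\ uniformly continuous on $[0,\tau\wedge T)$. It changes by at least $1$ between the end of one excursion and the start of the next. Hence there are only finitely many excursions.

On each of them, compare $X$ with the solution of \eqref{SDE} that is driven by $W^\circ$ and has the same starting time and point. For scalar equations with a common Lipschitz dispersion and ordered Lipschitz drifts, solutions remain ordered \citep[proposition~5.2.18]{KS91}. After localisation, this bounds $|X|$ during the excursion by the modulus of the unguided solution, which does not explode. So $X$ is a.s.\ bounded, and $\PP^\circ(S)=1$.
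\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:affine}]
By \eqref{filter}, $M\equiv\operatorname{diag}(1,0)$ and $F^{(2)}\equiv0$, so $u^\circ=F^{(1)}-x^{(1)}$. Put $y_t=\log X^{(2)}_t=-W_t-t/2$ and $z=X^{(1)}+y$. Under $\PP^\circ$ and before $\tau$,
\[
\dd y=\bigl(z-y-F^{(1)}-\tfrac12\bigr)\dd t-\dd W^\circ,\qquad\dot z=\e^y-\tfrac12.
\]
Let $t_0=T/2$ and $\mathcal R=\{(y,z):y>\ell,\ z>y^2\}$. Under $\PP$, the process $y$ is a Brownian motion with constant drift, and $z_{t_0}=\int_0^{t_0}(\e^{y_t}-\frac12)\,\dd t$. Paths that stay high for a while and end near $\ell+1$ show that $\PP((y_{t_0},z_{t_0})\in\mathcal R)>0$ for every $\ell$. By \eqref{survive} and the independence of Brownian increments, the event
\[
\Bigl\{t_0<\tau,\ (y_{t_0},z_{t_0})\in\mathcal R,\ \sup_{t_0\le t\le T}|W^\circ_t-W^\circ_{t_0}|\le1\Bigr\}
\]
has positive probability under $\PP^\circ$. On this event, $\hat y_t=y_t+W^\circ_t-W^\circ_{t_0}$ is continuously differentiable after $t_0$, and
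\[
\Bigl|\frac{\dd\hat y}{\dd t}-(z-\hat y)\Bigr|\le\|F\|_\infty+\frac32,\qquad\dot z\ge\e^{\hat y-1}-\frac12.
\]
Choose $\ell>4/T$ large. While $(\hat y,z)$ is in the closure of $\mathcal R$, we have $\dd\hat y/\dd t\ge\hat y^2/2$. If moreover $z=\hat y^2$, then $\dd\hat y/\dd t\le\hat y^2$, and so
\[
\frac{\dd}{\dd t}(z-\hat y^2)\ge\e^{\hat y-1}-\tfrac12-2\hat y^3>0.
\]
Hence $(\hat y,z)$ cannot leave $\mathcal R$, and $\tau\le t_0+2/\ell<T$.
\end{proof}

\end{document}
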